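\documentclass[hidelinks]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}

\def\R{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dTV}{d_{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the minimax rate for sparse estimation\\ under equicorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal and Gao determined the minimax rate for estimating an \(s\)-sparse vector in \(\R^p\) under equicorrelated Gaussian noise, and found a phase transition at \(p-2s\asymp\sqrt p\). We give an elementary, self-contained proof which covers every dimension, sparsity and correlation level. The difficult step is the analysis of a kernel mode estimator when almost half of the data are shifted. By comparing each distant window with a nearby window chosen for it, we reduce this step to counting the critical points of one explicit function and bounding the maximum of a simple random walk. Our lower bound holds with any probability below \(1/2\). We show this is best possible: the original statement, with probability arbitrarily close to one, is false near \(s=p/2\).
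\end{abstract}

\section{Introduction}

When all coordinates of a sparse signal are disturbed by the same random effect, the null coordinates carry information about that effect, and one can hope to remove it. How well this can be done depends on the margin by which the nulls outnumber the nonnulls. The basic model for this question is
\begin{equation}\label{model}
X_i=\theta_i+\sqrt\gamma\,W+\sqrt{1-\gamma}\,Z_i,\qquad 1\le i\le p,
\end{equation}
with \(W,Z_1,\dots,Z_p\) independent standard Gaussian variables. The correlation \(\gamma\in[0,1]\) and the sparsity \(1\le s\le p\) are known, and a vector \(\theta\) with \(\|\theta\|_0\le s\) is to be estimated in squared error. Put
\[
\sigma^2=1-\gamma,\qquad k=(p-2s)_+,\qquad L=\log\left(\frac{ep}{s\wedge k^2}\right).
\]
Kotekal and Gao \cite{KG} showed that the minimax rate is
\begin{equation}\label{rate}
\varepsilon^2=\varepsilon^*(p,s,\gamma)^2:=(s\,\sigma^2L)\wedge p .
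\end{equation}
Here \(\sigma^2L=\infty\) whenever \(k=0\), even if \(\sigma=0\), so that \(\varepsilon^2=p\) for \(s\ge p/2\). The purpose of this article is to give a short proof of their theorem.

\subsection{Related work}

To our knowledge, the proof in \cite{KG} is the only earlier one. (Numbered references to \cite{KG} are to the arXiv version.) It estimates the average of \(\theta\) and the centered vector separately, using the Lasso for small \(s\) and Chernoff's kernel mode estimator \cite{Chernoff} for the average when \(s\) is large. Most of the work concerns the mode estimator. A theorem on the global maxima of a mixture with arbitrarily many components is proved by an analysis of reflections in several cases \cite[Appendix F]{KG}. The stochastic error is then controlled on two separate regions using Dudley's entropy integral, Haussler's packing bound, peeling, and a concentration inequality for suprema \cite[Appendices B.2 and G]{KG}. None of these results is used here.

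Given \(W\), the model (\ref{model}) is a location model with mean-shift contamination. Fourier methods give the optimal location rate for \(k\gtrsim\sqrt p\) in \cite{KGnull}, which refers back to \cite{KG} for \(k\lesssim\sqrt p\). Later articles on this model treat other noise distributions \cite{DIKL} and confidence intervals \cite{WCG}. Counts in windows have also been used to estimate a common mean from heteroskedastic data \cite{PJL,DLLZ,CV}.

Several of our ingredients are borrowed. The mode estimator with a widening bandwidth comes from \cite{KG}. So do the plan of comparing distant windows with a slightly off-center one, the idea of absorbing fluctuations into the mean, and the two-cluster geometry of the lower bound. The symmetrization in Lemma \ref{lem:walk} is that of Zhivotovskiy and Hanneke \cite{ZH}, which connects shifted empirical processes \cite{LM} with offset Rademacher processes \cite{LRS}. The count of critical points in Lemma \ref{lem:window} is a small instance of variation diminishing \cite{Karlin}. Sparse least squares \cite{BM}, the Jensen bound for the largest Gaussian coordinates \cite{BLT}, priors with one spike per block \cite{Johnstone}, and the \(\chi^2\) method \cite{IS,Tsybakov} are standard. We prove the versions we need. The main new point is that the comparison window may depend on its competitor, and can then be chosen to work against every outlier at once.

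\subsection{A preview of the argument}\label{sec:preview}

Suppose \(s<p/2\) and write \(\mu=\sqrt\gamma W\). If \(\gamma=1\), then \(\mu\) is the most frequent value in the data, and it beats any other value \(t\) by at least \((p-s)-s=k\) votes. We imitate this count in the presence of noise. Take a window \(B\) around a distant point \(t\) and a window \(A\) of the same width near \(\mu\). Let an observation vote \(+1\) if it falls in \(A\), vote \(-1\) if it falls in \(B\), and abstain otherwise.

We will place \(A\) so that \emph{the expected vote of any observation, whatever its mean, is at most the expected vote of a null in absolute value}. The nonnulls can then cancel at most \(s\) nulls, and the expected margin is nearly \(k\). If a null misses \(A\) with probability at most \(q\), the fluctuation which matters turns out to be of order \(\sqrt{pq}\). Thus \(A\) wins once \(q\) is a small multiple of \(k^2/p\). This is the source of the term \(\log(p/k^2)\) in (\ref{rate}).

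\subsection{Main contribution}

We prove the following form of the theorem of \cite{KG}. No assumption that \(p\) is large is needed.

\begin{theorem}\label{thm:main}
For each \(\delta\in(0,1)\) there are \(C_\delta,c_\delta>0\), depending only on \(\delta\), such that for all \(1\le s\le p\) and \(\gamma\in[0,1]\),
\begin{enumerate}[label=(\roman*)]
\item \(\displaystyle\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}P_{\theta,\gamma}\left\{\|\hat\theta-\theta\|^2>C_\delta\varepsilon^2\right\}\le\delta\),
\item \(\displaystyle\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}P_{\theta,\gamma}\left\{\|\hat\theta-\theta\|^2\ge c_\delta\varepsilon^2\right\}\ge\frac{1-\delta}{2}\).
\end{enumerate}
The right side of (ii) can be replaced by \(1-\delta\) if \(\gamma\le\frac12\) or \(k^2\ge s\), and in particular if \(s\le\frac p2-\sqrt p\).
\end{theorem}

\begin{remark}[A necessary correction]
In \cite[Definition 1, Propositions 7 and 8]{KG}, the lower bound is stated with probability \(1-\delta\) in all regimes. That statement is false for every \(\delta<1/2\), as Proposition \ref{prop:half} below shows, so the factor \(1/2\) in (ii) cannot be improved. The discrepancy comes from the two-hypothesis inequality in \cite[Appendix E]{KG}, where \(1-\dTV\) is used as a lower bound for the larger of two error probabilities instead of their sum. The rate (\ref{rate}) is unaffected.
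\end{remark}

\subsection{Notation}

We write \(P_{\theta,\gamma}\) for the law of (\ref{model}), \(\|\cdot\|\) for the Euclidean norm, and \(\|\cdot\|_0\) for the number of nonzero entries. The vector \(\one_S\) is the indicator of \(S\subset\{1,\dots,p\}\), the vector \(\one_p\) has all entries one, and \(v_S\) is the restriction of \(v\) to \(S\). The standard Gaussian density and distribution function are \(\varphi\) and \(\Phi\). Besides the inequalities of Markov, Chebyshev, Jensen and Cauchy--Schwarz, we use the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item \(P\{|Z_1|>y\}\le e^{-y^2/2}\) for \(y\ge0\).
\item A nonnegative supermartingale started at \(1\) ever reaches level \(y>0\) with probability at most \(1/y\).
\item \(\dTV(P,Q)\le\frac12\sqrt{\chi^2(P\|Q)}\), and \(\dTV(N(0,\tau^2),N(a,\tau^2))\le|a|/(2\tau)\).
\item If \(\ell_u\) is the density of \(N(u,\sigma^2I)\) relative to \(N(0,\sigma^2I)\), then \(E(\ell_u\ell_v)=e^{\langle u,v\rangle/\sigma^2}\) under the latter law.
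\end{enumerate}
All proofs are in Appendix \ref{app:proofs}.

\section{Estimation of the random effect: kernel mode estimator}\label{sec:mode}

In this section we condition on \(W\). Thus \(X_i=\mu+\theta_i+\sigma Z_i\) for a fixed unknown \(\mu\in\R\). For \(h>0\), the kernel mode estimator is the center of a most populated window,
\begin{equation}\label{def:mode}
\hat\mu_h\in\argmax_{t\in\R}\ \#\{i:|X_i-t|\le\sigma h\},
\end{equation}
where we take the smallest maximizer.

\begin{theorem}\label{thm:mode}
Suppose \(1\le s<p/2\), \(\|\theta\|_0\le s\), \(\mu\in\R\), \(\sigma\ge0\) and \(h_0\ge5\). With probability at least
\[
1-10^4\,\frac{p}{k^2}\,e^{-h_0^2/8},
\]
we have \(|\hat\mu_h-\mu|\le3\sigma h\) for all \(h\ge h_0\).
\end{theorem}

The choice \(h_0=5\sqrt{1\vee\log(10^4p/(\delta k^2))}\) recovers \cite[Theorem 2]{KG}. The proof rests on two lemmas.

\subsection{A moving, instead of fixed, comparison window}

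Normalize to \(\mu=0\) and \(\sigma=1\). The first lemma supplies the window promised in Section \ref{sec:preview}.

\begin{lemma}\label{lem:window}
Suppose \(h\ge1\) and \(|t|\ge3h\). There exists \(x\) with \(|x|\le h/2\) such that, for the disjoint windows \(A=[x-h,x+h]\) and \(B=[t-h,t+h]\), the expected vote
\[
G(u):=P\{u+Z_1\in A\}-P\{u+Z_1\in B\}
\]
satisfies \(|G(u)|\le G(0)\) for all \(u\in\R\).
\end{lemma}

The function \(G\) is odd about the midpoint of the two windows and has only two critical points. It therefore suffices to slide \(A\) until one of them is at the origin. The signal \(\theta\) plays no part in this choice, which is why no mixture has to be studied.

\subsection{Uniform control by a random walk}

The shortfall of a vote from \(+1\) is \(1-\ind_A+\ind_B\), and its excess over \(-1\) is \(1+\ind_A-\ind_B\). Both belong to the class of nonnegative functions
\[
\mathcal F:=\{0\}\cup\{1+\ind_A-\ind_B:\ A,B\text{ disjoint compact intervals}\}.
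\]

\begin{lemma}\label{lem:walk}
Let \(Y_1,\dots,Y_n\) be independent real random variables, and put \(S_f=\sum_{i=1}^nf(Y_i)\). If \(0<\lambda\le1\), then
\[
E\sup_{f\in\mathcal F}\big\{|S_f-ES_f|-\lambda ES_f\big\}\le\frac{300}{\lambda}.
\]
\end{lemma}

The bound has no factor \(\log n\). The reason is that each nonzero \(f\in\mathcal F\) is a signed sum of four indicators of half-lines, all dominated by \(f\). After symmetrization, sums over half-lines are the positions of a simple random walk.

\section{Upper bound}

The estimator \(X\) has expected squared error \(p\). For \(s<p/2\), we can instead subtract \(\hat\mu_h\) from the data and keep the \(s\) entries largest in absolute value, that is,
\begin{equation}\label{def:est}
\hat\theta\in\argmin_{\|v\|_0\le s}\|X-\hat\mu_h\one_p-v\|.
\end{equation}

\begin{proposition}\label{prop:upper}
Suppose \(1\le s<p/2\), \(\gamma\in[0,1]\) and \(\delta\in(0,1)\). If \(h^2=8\left(L+\log(10^4/\delta)\right)\), then the estimator (\ref{def:est}) satisfies
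\[
\sup_{\|\theta\|_0\le s}P_{\theta,\gamma}\left\{\|\hat\theta-\theta\|>11\sigma h\sqrt s\right\}\le\delta .
\]
\end{proposition}

The error in \(\hat\mu_h\) is paid on at most \(2s\) coordinates. Consequently one estimator, computable by sorting, serves for all \(s<p/2\).

\section{Lower bound}

Two constructions are needed, according to which term attains the minimum in \(s\wedge k^2\).

\subsection{\texorpdfstring{Regime \(k^2\ge s\)}{Regime of a large margin}}

Here \(\varepsilon^2=\sigma^2s\log(ep/s)\), the classical rate when \(W\) is known. We include a direct proof which works for all \(p\) and \(\delta\).

\begin{proposition}\label{prop:sparse}
Suppose \(1\le s\le p\), \(\gamma\in[0,1]\) and \(\delta\in(0,1)\). With \(m=\lceil4e/\delta^2\rceil\),
\[
\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}P_{\theta,\gamma}\left\{\|\hat\theta-\theta\|^2\ge\frac{\sigma^2s\log(ep/s)}{16m^2}\right\}\ge1-\delta .
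\]
\end{proposition}

\subsection{\texorpdfstring{Regime \(k^2<s\)}{Regime of a small margin}}

This regime includes all \(s\ge p/2\). Start from a signal equal to \(a\) on \(s\) coordinates. Raise \(k\) further coordinates, chosen at random, to \(a\), and then subtract \(a\) from every coordinate. The result is again \(s\)-sparse. The first change is hidden by \(Z\) and the second by \(W\).

\begin{proposition}\label{prop:shift}
Suppose \(1\le s\le p\), \(k^2<s\), \(\gamma\in[0,1]\) and \(\delta\in(0,1)\). Then
\[
\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}P_{\theta,\gamma}\left\{\|\hat\theta-\theta\|^2\ge\frac{\delta^2}{64}\,s\,(\gamma\wedge\sigma^2L)\right\}\ge\frac{1-\delta}2 .
\]
\end{proposition}

\section{Discussion}

We close with two comments. Neither is needed for Theorem \ref{thm:main}.

\subsection{The probability in the lower bound}

If at least half of the coordinates are null, one of two order statistics is close to \(\mu\), and a guess between them is right half of the time.

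\begin{proposition}\label{prop:half}
There is a nonrandomized estimator \(\tilde\theta\) such that, as \(p\to\infty\),
\[
\sup_{\gamma\in[1/2,1]}\ \sup_{\|\theta\|_0\le p/2}P_{\theta,\gamma}\left\{\|\tilde\theta-\theta\|^2>16\sigma^2p\right\}\le\frac12+o(1).
\]
\end{proposition}

Take \(\sigma^2=1/\log(ep)\). Then \(\varepsilon^2=s\) if \(p=2s+1\), and \(\varepsilon^2=p\) if \(p=2s\). In both cases \(\sigma^2p=o(\varepsilon^2)\). Hence no positive \(c_\delta\) makes Theorem \ref{thm:main}(ii) true with a constant larger than \(1/2\) on the right, even for large \(p\).

\subsection{Adaptation}

Theorem \ref{thm:mode} holds simultaneously for all \(h\ge h_0\), so it applies without change to a data-dependent bandwidth which is at least \(h_0\). We do not revisit the further results of \cite{KG} on adaptation to unknown \(s\) and \(\gamma\).

\begin{thebibliography}{99}\small
\bibitem{BLT} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46, 2018.
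\bibitem{BM} L. Birg\'e and P. Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 2001.
\bibitem{Chernoff} H. Chernoff. Estimation of the mode. \emph{Ann. Inst. Statist. Math.} 16, 1964.
\bibitem{CV} S. Compton and G. Valiant. Near-optimal mean estimation with unknown, heteroskedastic variances. arXiv:2312.02417.
\bibitem{DLLZ} L. Devroye, S. Lattanzi, G. Lugosi and N. Zhivotovskiy. On mean estimation for heteroscedastic random variables. arXiv:2010.11537.
\bibitem{DIKL} I. Diakonikolas, G. Iakovidis, D. M. Kane and S. Liu. Sample complexity bounds for robust mean estimation with mean-shift contamination. arXiv:2602.22130.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{Johnstone} I. M. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft.
\bibitem{Karlin} S. Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
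\bibitem{KG} S. Kotekal and C. Gao. Sparsity meets correlation in Gaussian sequence model. \emph{Ann. Statist.} 53, 1095--1122, 2025. arXiv:2312.09356.
\bibitem{KGnull} S. Kotekal and C. Gao. Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\bibitem{LM} G. Lecu\'e and C. Mitchell. Oracle inequalities for cross-validation type procedures. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}, 2015.
\bibitem{PJL} A. Pensia, V. Jog and P.-L. Loh. Estimating location parameters in entangled single-sample distributions. arXiv:1907.03087.
\bibitem{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WCG} Q. Wang, S. Chai and C. Gao. Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.
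\bibitem{ZH} N. Zhivotovskiy and S. Hanneke. Localization of VC classes: beyond local Rademacher complexities. arXiv:1606.00922.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Kernel mode estimator}

\begin{proof}[Proof of Lemma \ref{lem:window}]
By symmetry assume \(t\ge3h\). The function \(K(y)=\Phi(y+h)-\Phi(y-h)\) is even, \(G(u)=K(u-x)-K(u-t)\), and \(-K'(y)=\varphi(y-h)(1-e^{-2hy})\). Since \(h\ge1\),
\[
-K'(0)=0<-K'(t)\le\varphi(2h)\le\varphi(h/2)(1-e^{-h^2})=-K'(h/2).
\]
So there is \(x\in(0,h/2]\) with \(K'(x)=K'(t)\). This says \(G'(0)=0\). Also \(G(0)=K(x)-K(t)>0\).

Put \(c=(t+x)/2\) and \(d=(t-x)/2>h\). Then \(G(c+v)=K(v+d)-K(v-d)\) is odd in \(v\), and
\[
G'(c+v)=2\varphi(v)\left[e^{-(d+h)^2/2}\cosh((d+h)v)-e^{-(d-h)^2/2}\cosh((d-h)v)\right].
\]
The ratio \(\cosh((d+h)v)/\cosh((d-h)v)\) is strictly increasing in \(|v|\), because \(b\tanh(bv)\) is strictly increasing in \(b>0\) when \(v>0\). Hence \(G'(c+v)\) vanishes for only one value of \(|v|\), and the critical points of \(G\) are exactly \(0\) and \(2c\). Since \(G\) tends to zero at \(\pm\infty\), the maximum of \(|G|\) is attained at a critical point. As \(G(2c)=-G(0)\), this maximum is \(G(0)\).
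\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
The suprema over \(\mathcal F\) below are nonnegative because \(0\in\mathcal F\), and measurable because rational endpoints suffice. Put \(\alpha=\lambda/12\) and
\[
R_0=\sup_{f\in\mathcal F}\big\{|S_f-ES_f|-4\alpha(S_f+ES_f)\big\}.
\]
Let \(S_f'\) be computed from an independent copy \((Y_i')\) of \((Y_i)\), and let \(r_1,\dots,r_n\) be independent uniform signs. Exchanging \(Y_i\) and \(Y_i'\) whenever \(r_i=-1\) changes neither the joint law nor \(S_f+S_f'\). By Jensen's inequality and then the triangle inequality,
\begin{equation}\label{eq:sym}
ER_0\le E\sup_f\big\{|S_f-S_f'|-4\alpha(S_f+S_f')\big\}\le2E\sup_f\Big\{\Big|\sum_ir_if(Y_i)\Big|-4\alpha S_f\Big\}.
\end{equation}
A nonzero \(f\in\mathcal F\) equals \(\ind_{B^c}+\ind_A\). The set \(B^c\) is a disjoint union of two half-lines, and \(A\) is a difference of two nested half-lines contained in \(B^c\). Since \(f\ge\ind_{B^c}\), each of these four half-lines contains at most \(S_f\) of the \(Y_i\). The last supremum in (\ref{eq:sym}) is therefore at most \(4M\), where
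\[
M=\max_{H\text{ half-line}}\Big\{\Big|\sum_{i:Y_i\in H}r_i\Big|-\alpha\,\#\{i:Y_i\in H\}\Big\}.
\]
Condition on the \(Y_i\) and sort them. A sum over a half-line containing \(j\) points is the position \(w_j\) of one of two simple random walks, obtained by reading the signs from the left or from the right. Since \(\cosh(2\alpha)\le e^{2\alpha^2}\), the four processes \(\exp(2\alpha(\pm w_j-\alpha j))\) are supermartingales. By (F2), \(P\{M\ge u\}\le4e^{-2\alpha u}\). Hence \(EM\le2/\alpha\) and \(ER_0\le16/\alpha=192/\lambda\).

Finally, \(S_f+ES_f\le2ES_f+|S_f-ES_f|\) and \(4\alpha=\lambda/3\le1/3\) give \(|S_f-ES_f|\le\lambda ES_f+\frac32R_0\) for all \(f\). The claim follows since \(\frac32\cdot192\le300\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
If \(\sigma=0\), a strict majority of the data equal \(\mu\), and \(\hat\mu_h=\mu\). Otherwise we may assume \(\mu=0\) and \(\sigma=1\). Let \(\mathcal O\) be a set of exactly \(s\) indices containing the support of \(\theta\), and let \(\mathcal I\) be its complement. Put \(q=e^{-h_0^2/8}\le1/8\).

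Given \(h\ge h_0\) and \(|t|\ge3h\), take \(A\), \(B\) and \(G\) from Lemma \ref{lem:window}. Then
\begin{equation}\label{eq:margin}
\#\{i:X_i\in A\}-\#\{i:X_i\in B\}=k-U+V,
\end{equation}
where
\[
U=\sum_{i\in\mathcal I}(1-\ind_A+\ind_B)(X_i),\qquad V=\sum_{i\in\mathcal O}(1+\ind_A-\ind_B)(X_i).
\]
It suffices to show that (\ref{eq:margin}) is positive for all such \((h,t)\) with the stated probability, for then no such \(t\) is a maximizer in (\ref{def:mode}). Put \(\rho=1-G(0)\). Since \(A\supset[-h_0/2,h_0/2]\), (F1) gives \(\rho\le2q\). Lemma \ref{lem:window} gives \(1+G(\theta_i)\ge\rho\). Thus
\[
EU=(p-s)\rho,\qquad EV\ge s\rho .
\]

\noindent\textbf{Case 1:} Suppose \(k\le8pq\). Apply Lemma \ref{lem:walk} with \(\lambda=k/(8pq)\) to \(\mathcal I\) and to \(\mathcal O\), and let \(R\ge0\) be the sum of the two suprema. Then \(ER\le600/\lambda\), and for all \((h,t)\),
\[
k-U+V\ge k-(1+\lambda)(p-s)\rho+(1-\lambda)s\rho-R=k-(k+\lambda p)\rho-R\ge\frac k2-R .
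\]
By Markov's inequality, \(P\{R\ge k/2\}\le1200/(\lambda k)=9600\,pq/k^2\).

\medskip
\noindent\textbf{Case 2:} Suppose \(k>8pq\). Let \(J=\#\{i\in\mathcal I:|Z_i|>h_0/2\}\). For all \((h,t)\) we have \(k-U+V\ge k-2J\). The mean and variance of \(J\) are at most \(pq<k/8\), so Chebyshev's inequality gives \(P\{J\ge k/2\}\le8pq/k^2\).
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We have \(h\ge5\) and \(e^{-L}\le k^2/(ep)\). Theorem \ref{thm:mode}, applied given \(W\), shows that \(|\hat\mu_h-\mu|\le3\sigma h\) with probability at least \(1-\delta/2\). Since \(Ee^{Z_1^2/4}=\sqrt2\), we also have \(\sum_{i=1}^pe^{Z_i^2/4}\le2\sqrt2\,p/\delta\) with probability at least \(1-\delta/2\). Work on both events. By Jensen's inequality, every set \(T\) of \(2s\) indices satisfies
\[
\|Z_T\|^2\le8s\log\Big(\frac1{2s}\sum_{i\in T}e^{Z_i^2/4}\Big)\le8s\log\Big(\frac{\sqrt2\,p}{s\delta}\Big)\le sh^2 .
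\]
Choose such a \(T\) containing the support of \(\Delta=\hat\theta-\theta\), and put \(\xi=(\mu-\hat\mu_h)\one_p+\sigma Z\). By (\ref{def:est}), \(\|\xi-\Delta\|^2\le\|\xi\|^2\), that is, \(\|\Delta\|^2\le2\langle\xi,\Delta\rangle\). Therefore
\[
\|\Delta\|\le2\|\xi_T\|\le2\left(3\sigma h\sqrt{2s}+\sigma h\sqrt s\right)\le11\sigma h\sqrt s.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Assume \(\sigma>0\), as otherwise there is nothing to prove. Any estimator is a function of \((Y,W)\), where \(Y=\theta+\sigma Z\). Fix \(s\) disjoint blocks of \(b=\lfloor p/s\rfloor\) coordinates, and put \(a^2=\sigma^2\log(eb)\). Let \(\mathcal C\subset\R^b\) consist of the \(mb\) vectors with a single nonzero entry, taken from \(\{a/m,2a/m,\dots,a\}\). They are at least \(a/m\) apart. Draw the blocks of \(\theta\) independently and uniformly from \(\mathcal C\), and set any remaining coordinates to zero. Call a block \(B\) recovered if \(\|\hat\theta_B-\theta_B\|<a/(2m)\).

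Fix a block \(B\). For \(v\in\R^b\), let \(Q_v\) be the law of \((Y,W)\) when \(\theta_B=v\) and the other blocks follow the prior. The events \(\mathcal E_v=\{\|\hat\theta_B-v\|<a/(2m)\}\), \(v\in\mathcal C\), are disjoint. By (F4) and two applications of Cauchy--Schwarz, \(B\) is recovered with probability
\[
\frac1{mb}\sum_{v\in\mathcal C}Q_v(\mathcal E_v)\le\frac1{mb}\sum_{v\in\mathcal C}\sqrt{eb\,Q_0(\mathcal E_v)}\le\sqrt{\frac em}\le\frac\delta2 .
\]
By Markov's inequality, with probability at least \(1-\delta\) fewer than \(s/2\) blocks are recovered, and then \(\|\hat\theta-\theta\|^2\ge sa^2/(8m^2)\). It remains to note that \(\log(ep/s)\le\log(2eb)\le2\log(eb)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Put \(\eta=\delta/4\) and \(a^2=\eta^2(\gamma\wedge\sigma^2L)\). We may assume \(a>0\). Let \(S=\{1,\dots,s\}\). If \(k=0\), let \(T=\emptyset\). Otherwise fix \(k\) disjoint blocks in \(S^c\), each of size \(b=\lfloor(p-s)/k\rfloor\ge p/(4k)\), and let \(T\) contain one uniformly chosen index from each block, independently. The vectors
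\[
\theta^0=a\one_S,\qquad\theta^T=a\one_{S\cup T}-a\one_p
\]
are \(s\)-sparse because \(p-s-k\le s\). Moreover \(\|\theta^0-\theta^T\|\ge a\sqrt s\).

First compare \(Q_0=N(a\one_S,\sigma^2I_p)\) with the mixture \(Q_1=E_T\,N(a\one_{S\cup T},\sigma^2I_p)\). They coincide if \(k=0\). If \(k\ge1\), then \(L=\log(ep/k^2)\), and concavity of \(y\mapsto y^{\eta^2}\) gives \(e^{a^2/\sigma^2}-1\le\eta^2ep/k^2\). With \(T'\) an independent copy of \(T\), (F4) yields
\[
1+\chi^2(Q_1\|Q_0)=Ee^{a^2|T\cap T'|/\sigma^2}=\Big(1+\frac{e^{a^2/\sigma^2}-1}{b}\Big)^k\le e^{4e\eta^2}\le1+8e\eta^2 .
\]
So \(\dTV(Q_0,Q_1)\le3\eta\) by (F3). Adding the independent vector \(\sqrt\gamma W\one_p\) cannot increase this distance. Subtracting \(a\one_p\) then amounts to changing the law of the random effect from \(N(0,\gamma)\) to \(N(-a,\gamma)\), which costs at most \(a/(2\sqrt\gamma)\le\eta\). Hence
\[
\dTV\left(P_{\theta^0,\gamma},\,E_TP_{\theta^T,\gamma}\right)\le4\eta=\delta .
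\]
For the event \(\mathcal E=\{\|\hat\theta-\theta^0\|<a\sqrt s/2\}\) we obtain \(P_{\theta^0,\gamma}(\mathcal E^c)+E_TP_{\theta^T,\gamma}(\mathcal E)\ge1-\delta\), so one of the two terms is at least \((1-\delta)/2\). On \(\mathcal E\) we have \(\|\hat\theta-\theta^T\|\ge a\sqrt s/2\) for every \(T\). In either case the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) If \(\varepsilon^2=p\), use \(\hat\theta=X\) and Markov's inequality. Otherwise \(s<p/2\) and \(\varepsilon^2=s\sigma^2L\). Since \(L\ge1\), Proposition \ref{prop:upper} gives the result.

(ii) If \(k^2\ge s\), then \(L=\log(ep/s)\) and Proposition \ref{prop:sparse} applies. If \(k^2<s\), then \(p\le2s+k\le3s\), and so \(\varepsilon^2\le3s(1\wedge\sigma^2L)\). For \(\gamma\le1/2\) this is at most \(6\sigma^2s\), and Proposition \ref{prop:sparse} applies again. For \(\gamma>1/2\) it is at most \(6s(\gamma\wedge\sigma^2L)\), and Proposition \ref{prop:shift} applies.
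\end{proof}

\subsection{The probability in the lower bound}

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let \(X_{(1)}\le\dots\le X_{(p)}\) be the order statistics. Put \(j_0=\lceil p/3\rceil\) and \(j_1=\lceil2p/3\rceil\), let \(\beta\in\{0,1\}\) be the parity of \(\lfloor pX_1\rfloor\), and define \(\tilde\theta=X-X_{(j_\beta)}\one_p\).

Fix \(\theta\). The variables \(D_i=X_i-\sqrt\gamma W=\theta_i+\sigma Z_i\) depend only on \(Z\). At least \(p/2\) coordinates are null, and \(P\{|Z_1|\le2\}>0.95\). By Chebyshev's inequality, with probability \(1-o(1)\) uniformly in \(\theta\) and \(\gamma\), we have \(\|Z\|\le2\sqrt p\) and at least \(0.45p\) of the \(D_i\) lie in \([-2\sigma,2\sigma]\). These have consecutive ranks. Removing \(j_0\) and \(j_1\) from \(\{1,\dots,p\}\) leaves runs of length at most \(p/3\), so on this event \(|D_{(j_0)}|\le2\sigma\) or \(|D_{(j_1)}|\le2\sigma\).

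Given \(Z\), the variable \(X_1\) is Gaussian with variance \(\gamma\ge1/2\), and shifting it by \(1/p\) flips \(\beta\). By (F3), the two values of \(\beta\) have conditional probabilities which differ by at most \(1/p\). Hence, with probability at least \(1/2-o(1)\),
\[
\|\tilde\theta-\theta\|=\|\sigma Z-D_{(j_\beta)}\one_p\|\le4\sigma\sqrt p.\qedhere
\]
\end{proof}

\end{document}
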